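\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{as}[thm]{ASSUMPTION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{Convergence of the Blob Method for Linear and Nonlinear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The blob method of Carrillo, Craig, and Patacchini approximates a diffusion equation with exponent $m\ge1$ by the Wasserstein gradient flow of the energy $\int F(\varphi_\e*\mu)\,d\mu$. Its convergence has been conditional on unverified bounds for $m>2$ and open for $1\le m<2$. For an explicit family of smooth mollifiers, we prove convergence from every initial datum of finite energy when $1\le m\le2$ in any dimension, and when $1\le m\le11$ in dimension one. This includes the heat and Fokker--Planck equations, and it holds for $N$ independently sampled particles as soon as $N\e^d\to\infty$. For every $m\ge1$ and a class of mollifiers containing the Gaussian, we prove convergence with a rate from all well-prepared data, provided that the exact solution has a regular pressure. Free boundaries are allowed, as are particles on a grid of spacing $h=o(\e)$. Finally, we show that this scaling is sharp, and that well-prepared data do not ensure convergence for a general mollifier.
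\end{abstract}

\maketitle

\section{Introduction}

The heat, Fokker--Planck, and porous medium equations are instances of
\begin{equation}\label{PDE}
\partial_t\rho=\Delta\rho^m+\dv\big(\rho\,\nabla(V+W*\rho)\big)\quad\text{on }\Rd,\qquad m\ge1 .
\end{equation}
This is the gradient flow, in the quadratic Wasserstein metric, of
\[
\E(\rho)=\F(\rho)+\int V\,d\rho+\frac12\int W*\rho\,d\rho,\qquad \F(\rho)=\int F(\rho)\rho\,dx,
\]
where $F(s)=\log s$ for $m=1$ and $F(s)=s^{m-1}/(m-1)$ for $m>1$. Given a mollifier $\varphi_\e=\zeta_\e*\zeta_\e$, Carrillo, Craig, and Patacchini \cite{CCP} replace $\F$ by
\[
\F_\e(\mu)=\int F(\varphi_\e*\mu)\,d\mu .
\]
The gradient flow of the resulting energy $\E_\e$ is
\begin{equation}\label{blob}
\partial_t\mu+\dv(\mu v)=0,\quad v=-\nabla(p+V+W*\mu),\quad p=F(u)+\varphi_\e*(u^{m-2}\mu),\quad u=\varphi_\e*\mu .
\end{equation}
For a sum of Dirac masses, \eqref{blob} is a system of ordinary differential equations that involves only finite sums. This is the blob method.

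The main theorem of that paper \cite[Theorem 5.8]{CCP} gives convergence to \eqref{PDE} for $m\ge2$ under three hypotheses: (A0) the initial data and their energies converge; (A1) a nonlocal $BV$ norm of $\mu_\e$ stays bounded; and (A2) $\zeta_\e*\mu_\e$ is bounded in $L^m$ and converges strongly in $L^1_tL^m_{\rm loc}$. The last two concern the unknown approximate solutions. They were verified only for $m=2$ and data of bounded entropy, by the argument of Lions and Mas-Gallic \cite{LM}. The cases $m>2$ and $1\le m<2$, the removal of (A1)--(A2) for particle data, and rates of convergence were left as open problems.

Most later work on $m\ne2$ treats a different regularization, $\F(\zeta_\e*\mu)$. It dissipates the entropy for structural reasons, but its velocity contains an integral even for particles. Convergence for this energy and its variants is due to Carrillo, Esposito, and Wu \cite{CEW} for $m>1$. Linear and fast diffusion were treated by Craig, Jacobs, and Turanova \cite{CJT} and by Carrillo, Esposito, Skrzeczkowski, and Wu \cite{CESW}. These results need exponentially many particles. For the same energy, the regime $N\e^d\to\infty$ was reached by Deng, Gangbo, and Wang \cite{DGW} with a fixed time step, and by Kim and Park \cite{KP} for $m\ge2$ with Brownian noise, which may vanish along a suitably chosen sequence. For $m=2$ the two regularizations agree, and this regime goes back to Oelschl\"ager \cite{Oel} for smooth positive solutions. Agazzi, Bruno, Pasqualotto, and Rigollet \cite{ABPR} study the nonvariational velocity $-\nabla\log((1-\e^2\Delta)^{-1}\mu)$. They prove convergence to the heat flow at a sharp rate for smooth positive data, and they treat particles on the circle. We know of no convergence result for \eqref{blob} with $m\ne2$ that is free of hypotheses on the approximate solutions.

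We prove four results about \eqref{blob}.
\begin{enumerate}[(1)]
\item For every $m\ge1$, convergence holds as soon as the initial energies and second moments are bounded and $\zeta_\e*\mu_\e$ does not oscillate on the scale $\e$. This condition follows from (A2), so (A1) is superfluous; see Theorem \ref{criterion}.
\item Let $\varphi$ be a slightly smoothed Green function of $1-\Delta$. Let $1\le m\le2$, or let $d=1$ and $1\le m\le11$. Then the flows converge from every datum of finite energy, with no further hypothesis. So does the noiseless particle method started from $N$ independent samples, when $N\e^d\to\infty$; see Theorems \ref{uncond} and \ref{random}.
\item Let $m\ge1$ and $d\ge1$ be arbitrary, and let the mollifier satisfy a Fourier condition that holds for Gaussians. If the solution of \eqref{PDE} has a regular pressure, then the flows converge with a rate from all well-prepared data, including grids with $h=o(\e)$; see Theorems \ref{rate} and \ref{grid}.
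\item The scaling $h=o(\e)$ is sharp for Gaussians. Moreover, (A0) alone does not imply convergence for all the mollifiers allowed in \cite{CCP}, even when the limit is a Barenblatt solution; see Proposition \ref{sharp}.
\end{enumerate}

The overall strategies are known. The entropy argument in (2) follows \cite{LM}, and its $N$-particle form is in the spirit of Guo, Papanicolaou, and Varadhan \cite{GPV}. The Green function of $1-\Delta$ is also the key device in \cite{ABPR}. Compactness in (1) comes from a lemma of Allard \cite{All}. Result (3) is a modulated energy argument; compare \cite{Oel,Ser,KP}, and \cite{GMN,GSW} for related particle discretizations. What is new are the inequalities that make these strategies apply to $\F_\e$: commutator estimates, a coercivity bound obtained by duality, and an entropy inequality.

The theory remains incomplete. For solutions that are not regular, we prove only the criterion (1) when the mollifier is Gaussian or when $m$ lies outside the range in (2). We do not claim that the rates in (3) are optimal.

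Section \ref{sec:pre} contains preliminary lemmas, which are proved in Appendix \ref{app}. The inequalities for $\F_\e$ are in Section \ref{sec:en}. We apply them to gradient flows in Section \ref{sec:gf} and to particles in Section \ref{sec:part}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
We fix $T>0$ and take $0<\e\le1$. We write $\jp x=(1+|x|^2)^{1/2}$, $k_\e=\e^{-d}k(\cdot/\e)$, and $\|\cdot\|_s$ for the norm of $L^s(\Rd)$. The space $\PP_2$ consists of the probability measures with finite second moment $M_2$, and $W_1,W_2$ are the Wasserstein distances. A function is \emph{rapidly decreasing} if it is $O(\jp x^{-j})$ for every $j$. Constants $c,C>0$ do not depend on $\e$ or $\mu$. The following assumption is in force throughout.

\begin{as}[mollifier and potentials]\label{standing}
We have $\varphi=\zeta*\zeta$, where $\zeta\in C^2(\Rd)$ is an even probability density and $\zeta,\nabla\zeta$ are rapidly decreasing. The potentials $V,W\in C^2(\Rd)$ have bounded Hessians, and $W$ is even.
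\end{as}

This asks for more decay than \cite{CCP}, but it covers Gaussian and compactly supported mollifiers.

\subsection{Convolution of measures}
Let $w=c_d\jp x^{-d-3}$ have integral one. To a measure $\mu$ we associate
\begin{gather*}
n=\zeta_\e*\mu,\qquad u=\zeta_\e*n,\qquad r=w_\e*n,\qquad M=\int u^{m-1}d\mu,\\
\omega(x)=\iint w_\e(x-y)w_\e(x-z)|n(y)-n(z)|\,dy\,dz,\qquad \Omega=|n-r|+\omega,\qquad X=\int r^{m-2}\Omega^2 .
\end{gather*}
Thus $M=(m-1)\F_\e(\mu)$ for $m>1$, and $M=1$ for $m=1$. The heavy tail of $w$ makes $r$ a reference density that varies slowly even near vacuum. The quantity $X$ measures the oscillation of $n$ on the scale $\e$.

Replacing $\mu$ by $\e^{-d}(x\mapsto x/\e)_\#\mu$ and $\e$ by $1$ dilates all these functions and multiplies $M$ and $X$ by $\e^{-d}$. We therefore prove static estimates for $\e=1$ and measures of arbitrary finite mass. Call a positive function $f$ \emph{temperate} if $f(x)\le C\jp{x-y}^Cf(y)$. Products and real powers of temperate functions are temperate.

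\begin{lem}[local bounds]\label{local}
Let $\e=1$, let $k\ge0$ be rapidly decreasing, and let $s\in\mathbb R$.
\begin{enumerate}[(i)]
\item The functions $r$ and $\omega$ are temperate, $k*\mu+\Omega\le Cr$, $|u-r|+|\nabla r|\le C\omega$, and
\[|r^s(x)-r^s(z)|\le C\jp{x-z}^C(r^{s-1}\omega)(z).\]
\item The measure $\mu/u$ has mass at most $C$ on each unit cube. Hence $k*(\mu/u)\le C$, and $\int f\,d\mu/u\le C\int f\,dx$ for temperate $f$.
\item The quantities $M$, $\int n^m$, and $\int r^m$ are comparable.
\item $\int k(z-x)\,|u^{m-2}(x)-r^{m-2}(z)|\,d\mu(x)\le C(r^{m-2}\omega)(z)$.
\end{enumerate}
\end{lem}

\begin{lem}[oscillation]\label{osc}
For every nonnegative $g\in H^1(\Rd)$,
\[X\le C\big(\|n^{m/2}-g\|_2^2+\e^2\|\nabla g\|_2^2\big).\]
\end{lem}

The next statement is a form of Allard's strong constancy lemma \cite{All}.

\begin{lem}[compactness]\label{allard}
Let $0\le f\in L^1(\Rd)$ be supported in $B_R$. Suppose that $|\int f\dv b|\le A\|b\|_\infty+\kappa\|\nabla b\|_\infty$ for all $b\in C^1_c(\Rd;\Rd)$. Then, for $s>0$,
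\[\|f-e^{s\Delta}f\|_1\le C\sqrt s\,A+C_{s,R}\sqrt{\kappa\|f\|_1}.\]
\end{lem}

\subsection{Gradient flows}
Throughout, $\rho_0\in\PP_2$ satisfies $\F(\rho_0)<\infty$, and $\rho$ is the gradient flow of $\E$ starting from $\rho_0$. We use the following characterization \cite[Theorems 10.4.6, 11.1.4, 11.2.1]{AGS}: $\rho$ is the unique curve in $AC^2([0,T];\PP_2)$ that starts from $\rho_0$, has bounded energy, and solves the continuity equation with a velocity $v\in L^2(d\rho\,dt)$ such that
\begin{equation}\label{darcy}
-\rho v=\nabla\rho^m+\rho\,\nabla(V+W*\rho).
\end{equation}

A \emph{blob solution} is a curve $\mu\in AC^2([0,T];\PP_2)$ that solves \eqref{blob} in distributions. For $m\ge2$, it is the gradient flow of $\E_\e$ \cite[Proposition 5.4]{CCP}. For every $m\ge1$, finitely many particles $\sum m_i\delta_{x_i}$ generate a global blob solution, because $u(x_i)\ge m_i\varphi_\e(0)$ makes the particle system Lipschitz. Our results apply to every blob solution, so uniqueness plays no role.

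\begin{lem}[energy estimate]\label{energy}
If $\mu\in AC^2([0,T];\PP_2)$ solves the continuity equation with a velocity $v\in L^2(d\mu\,dt)$, then $\F_\e(\mu)$ is absolutely continuous in time, with derivative $\int\nabla p\cdot v\,d\mu$. Every blob solution satisfies
\[
\sup_{t\le T}\big(M_2(\mu)+|\F_\e(\mu)|+M\big)+\int_0^T\!\!\int(|v|^2+|\nabla p|^2)\,d\mu\,dt\le CK,
\]
where $K=1+M_2(\mu(0))+\F_\e(\mu(0))_+$.
\end{lem}

\section{Regularized internal energies}\label{sec:en}

\subsection{Commutator estimates}
For $\mu\in\PP_2$ and a vector field $b\in C^1$ with bounded gradient, set
\[
\C(b)=\int\nabla p\cdot b\,d\mu+\int n^m\dv b .
\]
This is the difference between the nonlocal flux $\mu\nabla p$ and the local flux $\nabla n^m$, tested against $b$.

\begin{prop}[linear estimate]\label{linear}
If $b$ is supported in $B_R$, then
\[|\C(b)|\le C\|\nabla b\|_\infty\big(M^{1-1/m}\|\Omega\|_{L^m(B_{R+1})}+\e M\big).\]
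\end{prop}

\begin{proof}
Rescale to $\e=1$, replacing $b$ by $b(\e\,\cdot)/\e$, and let $L\ge\|\nabla b\|_\infty$. The support of $b$ is used only at the end. Put
\[
\tilde\mu=u^{m-2}\mu,\qquad \tilde n=\zeta*\tilde\mu,\qquad J(z)=\int\zeta(z-x)(b(z)-b(x))\,d\mu(x),
\]
and define $\tilde J$ like $J$, with $\tilde\mu$ in place of $\mu$. By Lemma \ref{local}(i) and (iv),
\begin{equation}\label{J}
\begin{gathered}
|J|+|\dv J|\le CLr,\qquad|\tilde n-r^{m-2}n|\le Cr^{m-2}\omega,\\
|\tilde J-r^{m-2}J|+|\dv\tilde J-r^{m-2}\dv J|\le CLr^{m-2}\omega .
\end{gathered}
\end{equation}
Since $\zeta*(b\mu)=bn-J$ and $\zeta*(b\tilde\mu)=b\tilde n-\tilde J$,
\[
\int\nabla p\cdot b\,d\mu=\int\nabla\tilde n\cdot\zeta*(b\mu)+\nabla n\cdot\zeta*(b\tilde\mu)
=\int\tilde n\dv J+n\dv\tilde J-n\tilde n\dv b .
\]
All integrands are $O(\jp xr^m)$, hence integrable. Subtracting $\int\dv(r^{m-1}J+r\tilde J)=0$ gives $\C(b)=\C_1+\C_2$, where
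\[
\C_1=\int(\tilde n-r^{m-1})\dv J-\nabla r^{m-1}\cdot J+(n-r)\dv\tilde J-\nabla r\cdot\tilde J,\qquad
\C_2=\int(n^m-n\tilde n)\dv b .
\]
Consequently,
\begin{equation}\label{C1}
|\C_1|\le C\int\Omega\,\big(r^{m-2}(|J|+|\dv J|)+|\tilde J|+|\dv\tilde J|\big).
\end{equation}
Since $n\le Cr$, we have $|n^m-r^{m-2}n^2|\le Cr^{m-1}|n-r|$. By \eqref{J}, the integrands in \eqref{C1} and in $\C_2$ are therefore at most $CLr^{m-1}\Omega$.

Suppose $z$ is at distance $\ell\ge1$ from the support of $b$. Then $\dv b(z)=0$, and only points with $|x-z|\ge\ell$ contribute to $J$, $\tilde J$, and their divergences. Rapid decay improves the bound at $z$ to $CLr^m/\ell$. Taking $\ell=1/\e$, scaling back, and applying H\"older's inequality completes the proof.
\end{proof}

A stability argument needs a bound that is quadratic in $\Omega$. For this, the mollifier must see every frequency.

\begin{as}[Fourier condition]\label{fourier}
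We have $\hat\zeta>0$ and
\begin{equation}\tag{F}\label{F}
\jp\xi\,|\nabla\log\hat\zeta(\xi)|\le C\big(1+|\log\hat\zeta(\xi)|\big).
\end{equation}
We say that {\rm(F$_0$)} holds if the left-hand side is bounded.
\end{as}

Gaussians satisfy \eqref{F}. The Mat\'ern kernels $\hat\zeta=\jp\xi^{-s}$, $s>d+2$, satisfy (F$_0$).

\begin{prop}[quadratic estimate]\label{quadratic}
Suppose Assumption \ref{fourier} holds and $\|\nabla b\|_{C^{0,\alpha}}\le L$, where $0<\alpha\le1$. Then, for all $\lambda\ge1$,
\[|\C(b)|\le CL\big(\lambda X+\lambda e^{-\lambda}M+\e^{2\alpha}M\big).\]
Under {\rm(F$_0$)}, we have $|\C(b)|\le CL(X+\e^{2\alpha}M)$.
\end{prop}

\begin{proof}
We keep the notation of the previous proof. After rescaling, the H\"older seminorm of $\nabla b$ is at most $L\theta$, where $\theta=\e^\alpha$.

We begin with
\[
\C_2=\iint\zeta(x-z)\dv b(z)\,\big[n^{m-1}(z)-n(z)u^{m-2}(x)\big]\,d\mu(x)\,dz .
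\]
For $s>0$ we have $|s^{m-1}-1-(m-1)(s-1)|\le C(s^{m/2}-1)^2$. With $s=n(z)/u(x)$, the bracket therefore equals
\[
(m-2)u^{m-2}(x)\big(n(z)-u(x)\big)+O\Big(\big(n^{m/2}(z)-u^{m/2}(x)\big)^2\big/u(x)\Big).
\]
Let $a=r^{m/2-1}$. Comparing with $r(z)$ and $r(x)$, Lemma \ref{local}(i) gives
\[
|n^{m/2}(z)-u^{m/2}(x)|+a(z)|n(z)-u(x)|\le C\jp{x-z}^C(a\Omega)(z).
\]
By Lemma \ref{local}(ii), the remainder contributes at most $CLX$. In the linear term, we may replace $\dv b(z)$ by $\dv b(z)-\dv b(x)$, because $\int\zeta(x-z)(n(z)-u(x))\,dz=0$. That term then contributes at most $CL\theta\int r^{m-1}\Omega\le CL\theta\sqrt{MX}$. Hence $|\C_2|\le CL(X+\theta^2M)$.

Next, let $j=(x\zeta)*\mu$. Linearizing $b$ at $z$ gives
\[
J_i=\sum_l\partial_lb_i\,j_l+O(L\theta r),\qquad \dv J=\sum_{i,l}\partial_lb_i\,\partial_ij_l+O(L\theta r).
\]
By \eqref{J} and \eqref{C1},
\[
|\C_1|\le CL\big(\sqrt{XY}+X+\theta^2M\big),\qquad Y=\int a^2(|j|^2+|\nabla j|^2).
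\]
To estimate $Y$, we introduce the signed measure $\nu=a\mu-ar\,dx$. For rapidly decreasing $k$, Lemma \ref{local}(i) gives
\[
|k|*|\nu|\le Cr^{m/2},\qquad k*\nu=a\Big(k*\mu-r\int k\Big)+O(a\omega).
\]
In particular, $\hat\nu\in L^2_{\rm loc}$. We apply the second formula to $\zeta$ and to the kernels $x_l\zeta$ and $\partial_i(x_l\zeta)$, which have mean zero. Plancherel's theorem yields
\[
\int\hat\zeta^2|\hat\nu|^2\le CX,\qquad Y\le CX+C\int\jp\xi^2|\nabla\hat\zeta|^2|\hat\nu|^2 .
\]
Under (F$_0$), this gives $Y\le CX$, as required.

In general, since $\hat\zeta>0$, we also have
\[
\int\hat\zeta\,|\hat\nu|^2\le C\int r^{m/2}\,d|\nu|\le CM ,
\]
as one sees by mollifying $\nu$ and applying Plancherel's theorem and Fatou's lemma. For $0<y\le1$, the inequality $y^2(1+|\log y|)^2\le4\lambda^2(y^2+e^{-\lambda}y)$ follows by separating the cases $y\ge e^{-\lambda}$ and $y<e^{-\lambda}$. With $y=\hat\zeta$, condition \eqref{F} now gives $Y\le C\lambda^2(X+e^{-\lambda}M)$, which proves the result.
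\end{proof}

\subsection{Coercivity}
Let $\Pi(s)=(sF(s))'$. Thus $\Pi(s)=1+\log s$ for $m=1$, and $\Pi(s)=\frac m{m-1}s^{m-1}$ for $m>1$. The next inequality takes the place of convexity of the energy.

\begin{prop}[duality]\label{duality}
Let $0\le g\in H^1(\Rd)$ and $\tilde g=\zeta_\e*g$. Then
\[H_*:=\F_\e(\mu)+\int g^2-\int\Pi(\tilde g^{2/m})\,d\mu\ge0,\qquad
\|n^{m/2}-g\|_2^2\le C\big(H_*+\e^2\|\nabla g\|_2^2\big).\]
\end{prop}

\begin{proof}
Take $\e=1$. When $n(z)>0$, let $\EE_z$ denote the average over $x$ with respect to the probability measure $\zeta(x-z)\,d\mu(x)/n(z)$. Below, $n$ and $g$ are evaluated at $z$, while $u$ and $\tilde g$ are evaluated at $x$. Put $s=n/u$. Expanding the square and using $\zeta*n=u$, we find
\[
\int_{\{n>0\}}\EE_z(g-s\tilde g)^2\,dz=\int_{\{n>0\}}g^2-\int\frac{\tilde g^2}u\,d\mu .
\]
We also have $uF(u)+\tilde g^2-u\Pi(\tilde g^{2/m})\ge c(u^{m/2}-\tilde g)^2$. Indeed, the left-hand side is the height of the strictly convex function $uF(u)$ above its tangent at $\tilde g^{2/m}$, and homogeneity reduces the inequality to $\tilde g=1$. Dividing by $u$ and integrating against $\mu$, we obtain
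\begin{equation}\label{Hstar}
H_*\ge\int_{\{n=0\}}g^2+\int_{\{n>0\}}\EE_z\big[(g-s\tilde g)^2+cs(u^{m/2}-\tilde g)^2\big]\,dz .
\end{equation}

By Lemma \ref{local}(ii), $\EE_zs=\zeta*(\mu/u)(z)\le C_0$. Hence the event $\{s\le2C_0\}$ has probability at least $1/2$. On this event, we write
\[
n^{m/2}-g=s^{m/2}(u^{m/2}-\tilde g)+s^{m/2}(\tilde g-g)+(s^{m/2}-1)g
\]
and use $|s^{m/2}-1|g\le C|s-1|g\le C(|g-s\tilde g|+s|g-\tilde g|)$ together with $s^m+s^2\le Cs$. It follows that
\[
(n^{m/2}-g)^2\le C\,\EE_z\big[(g-s\tilde g)^2+s(u^{m/2}-\tilde g)^2+s(g-\tilde g)^2\big].
\]
After integration in $z$, the first two terms are controlled by \eqref{Hstar}. By Jensen's inequality and Lemma \ref{local}(ii), the third contributes at most
\[
\iiint\zeta(x-z)\zeta(x-y)(g(z)-g(y))^2\,\frac{d\mu(x)}{u(x)}\,dy\,dz\le C\iint w(y-z)(g(z)-g(y))^2\le C\|\nabla g\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Entropy dissipation}
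When $V=W=0$, the entropy $\int\mu\log\mu$ decreases along \eqref{blob} at the rate
\begin{equation}\label{Ddef}
\D(\mu)=-\int\Delta p\,d\mu=-\int\big(2u^{m-2}\Delta u+(m-2)u^{m-3}|\nabla u|^2\big)\,d\mu .
\end{equation}
For $m=2$, this equals $2\|\nabla n\|_2^2$. For other $m$ it has no evident sign, and we obtain one by choosing the mollifier.

\begin{defi}[screened mollifier]
Fix a radial probability density $\eta\in C_c^\infty(B_1)$. For $0<\delta\le1$, the \emph{screened mollifier} is given by $\hat\zeta(\xi)=\jp\xi^{-1}\hat\eta(\delta\xi)$. Thus $\varphi=G*\eta_\delta*\eta_\delta$, where $G$ is the Green function of $1-\Delta$.
\end{defi}

The Bessel kernel with symbol $\jp\xi^{-1}$ is positive, integrable, and exponentially decaying \cite[Chapter V]{Stein}. Hence $\zeta$ is a positive Schwartz function and satisfies Assumption \ref{standing}. The parameter $\delta$ will be fixed independently of $\e$. We consider the range
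\begin{equation}\label{range}
1\le m\le2\ \text{ and }\ d\ge1,\qquad\text{or}\qquad1\le m\le11\ \text{ and }\ d=1 .
\end{equation}

\begin{prop}[entropy inequality]\label{entropy}
Assume \eqref{range}. There is $\delta_0=\delta_0(d,m,\eta)>0$ such that, for each screened mollifier with $\delta\le\delta_0$, all $\mu\in\PP_2$, and all $y\in\Rd$,
\begin{equation}\label{entineq}
\|n(\cdot+\e y)-n\|_m^{2m}\le C_\delta\jp y^{2m}M\,\e^2\D(\mu).
\end{equation}
In particular, $\D(\mu)\ge0$.
\end{prop}

\begin{proof}
Take $\e=1$ and write $\eta$ for $\eta_\delta$. In this proof, constants are independent of $\delta$ unless indicated. Put $\sigma=\eta*\mu$ and $U=G*\sigma$, so that $u=\eta*U$ and $U-\Delta U=\sigma$.

\emph{Step 1: estimates on the scale $\delta$.}
The radial profile of $G$ is decreasing and satisfies $|G'(s)|\le C(1+1/s)G(s)$. For $s\le3$, it also satisfies $G(s)\ge cs^{2-d}$ and $\int_{B_s}G\le Cs^dG(s)$. It follows that $G*\eta(x)$ and the average of $G$ over $B_\delta(x)$ are both comparable to $G(|x|+\delta)$. Therefore all the values of $U$ and $u$ on a ball of radius $4\delta$ are comparable, and
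\begin{equation}\label{Ubounds}
\delta^{2-d}\mu(B_\delta(x))\le CU(x),\qquad|D^kU|+|D^ku|\le C_{k,\delta}\,u .
\end{equation}
Define
\[
\|h\|^2=\int u^{m-2}|h|^2dx,\qquad I=\|\nabla U\|^2,\qquad S=\|\sigma-u\|^2,\qquad B=\int u^{m-3}|\nabla u|^2d\mu .
\]
By \eqref{Ubounds}, these quantities are finite and the integrations by parts below are justified. Convolution with a kernel $k$ supported in $B_{4\delta}$ has operator norm at most $C\|k\|_1$ for $\|\cdot\|$.

By Newton's theorem, $\eta$ minus the Dirac mass at the origin equals $\Delta\theta$, where $\theta$ is supported in $B_\delta$, $\|\theta\|_1=C\delta^2$, and $\|\nabla\theta\|_1=C\delta$. Thus $u-U=\theta*\Delta U$, while $\Delta U=(U-u)+(u-\sigma)$. For small $\delta$, we deduce
\begin{equation}\label{uU}
\|\Delta U\|\le C\sqrt S,\qquad\|u-U\|\le C\delta^2\sqrt S,\qquad\|\nabla u-\nabla U\|\le C\delta\sqrt S .
\end{equation}
Let $\beta(z)$ be the oscillation of $u$ on $B_{3\delta}(z)$. Then $\beta\le Cu$. Since $\nabla u=\eta*\nabla U$, we also have $\beta(z)\le C\delta^{1-d}\int_{B_{4\delta}(z)}|\nabla U|$, so that $\|\beta\|\le C\delta\sqrt I$. Finally, for each real $s$,
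\begin{equation}\label{lambda}
\eta*(u^s\mu)=\lambda_su^s\sigma,\qquad C^{-1}\le\lambda_s\le C,\qquad|\lambda_s-1|\le C\beta/u .
\end{equation}

\emph{Step 2: completing a square.}
Let $a=u^{m/2-1}$, $f=u^{m/2}$, and $S_1=\int(\eta*(a\mu)-f)^2$. Since $\eta*\eta\ge0$ and $a(x)^2+a(y)^2\ge2a(x)a(y)$,
\[
\int a^2\,(\eta*\eta*\mu)\,d\mu\ge\int(\eta*(a\mu))^2=S_1+2\int a\,(\eta*f)\,d\mu-\int u^m .
\]
The identity $\Delta u=u-\eta*\eta*\mu$ gives $\int u^m=\int\eta*\eta*u^{m-1}d\mu-(m-1)\|\nabla u\|^2$. Using the same identity in \eqref{Ddef}, we arrive at
\begin{equation}\label{square}
\tfrac12\D\ge S_1+(m-1)\|\nabla u\|^2+\tfrac{2-m}2B-R,
\end{equation}
where
\[
R=\int\big[(\eta*\eta*u^{m-1}-u^{m-1})-2a(\eta*f-f)\big]\,d\mu .
\]

We claim that $|R|\le C\delta(I+S)$. By Taylor's theorem, the integrand equals
\[
u^{m-2}\big[(m-1)(\eta*\eta*u-u)-m(\eta*u-u)\big]+O\big(\eta*(u^{m-3}\beta^2)\big).
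\]
The remainder contributes at most $C\int u^{m-3}\beta^2\sigma\le C\|\beta\|^2+C\|\beta\|\sqrt S$. The bracket equals $\eta*h$, where $h=(m-1)\eta*(u-U)-(u-U)$ satisfies $\|h\|\le C\delta^2\sqrt S$. Its contribution is
\[
\int h\,\big[\eta*(u^{m-2}\mu)-\eta*u^{m-1}\big]+\int u^{m-1}\,\eta*h .
\]
By \eqref{lambda}, the first integral is at most $C\|h\|(\sqrt S+\|\beta\|)$ in absolute value. The second is $O(\|\beta\|^2)$, because for $k=\eta$ and $k=\eta*\eta$,
\[
\int u^{m-1}(k*u-u)=-\frac12\iint k(x-y)\big(u^{m-1}(x)-u^{m-1}(y)\big)\big(u(x)-u(y)\big)\,dx\,dy .
\]
This proves the claim.

Let $\lambda=\lambda_{m/2-1}$ and $\lambda_*=\inf\lambda\ge c$. Then $\eta*(a\mu)-f=\lambda a(\sigma-u)+(\lambda-1)f$, so $\sqrt{S_1}\ge\lambda_*\sqrt S-C\delta\sqrt I$. Together with \eqref{uU} and \eqref{square}, this yields
\begin{equation}\label{almost}
\tfrac12\D\ge\lambda_*^2S+(m-1)I+\tfrac{2-m}2B-C\delta(I+S).
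\end{equation}

\emph{Step 3: $\D\ge c(I+S)$ for small $\delta$.}
For $1<m\le2$, this is immediate from \eqref{almost}.

For $m=1$, it suffices to prove $I\le C(B+S)$. Let $\ell=\log U$. Integration by parts gives
\[
\int\Delta U\,\Delta\ell=\int U\big(|D^2\ell|^2+D^2\ell\,\nabla\ell\cdot\nabla\ell\big),\qquad
\int\Delta U\,|\nabla\ell|^2=-2\int U\,D^2\ell\,\nabla\ell\cdot\nabla\ell .
\]
Since $|\nabla\ell|^2=\Delta U/U-\Delta\ell$, we obtain $\int U|D^2\ell|^2=\frac12\int\Delta U(\Delta\ell+\Delta U/U)$. By the Cauchy--Schwarz inequality, $\int U(|D^2\ell|^2+|\nabla\ell|^4)\le C\int(\Delta U)^2/U$. Hence
\[\|D^2U\|^2+\big\||\nabla U|^2/u\big\|^2\le CS,\]
and consequently
\[
I=\int\frac{|\nabla U|^2}{u^2}\,\sigma+\int\frac{|\nabla U|^2}{u^2}(u-\sigma)\le C\int\frac{\eta*|\nabla U|^2}{u^2}\,d\mu+CS .
\]
Poincar\'e's inequality gives $\eta*|\nabla U|^2(x)\le|\nabla u(x)|^2+C\delta^{2-d}\int_{B_\delta(x)}|D^2U|^2$. By the first bound in \eqref{Ubounds}, the last integral is therefore at most $B+C\|D^2U\|^2\le B+CS$.

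For $d=1$ and $m>2$, we use $G=\frac12e^{-|x|}$, which gives $|U'|\le U$. The values of $U$ and $u$ on a ball of radius $4\delta$ then agree up to a factor $1+O(\delta)$, and $\lambda_*\ge1-C\delta$. By Jensen's inequality,
\[
B\le(1+C\delta)\int u^{m-3}|U'|^2\sigma\le(1+C\delta)\big(I+\sqrt{IS}\big).
\]
Thus $\frac12\D\ge S+\frac m2I-\frac{m-2}2\sqrt{IS}-C\delta(I+S)$. The leading quadratic form in $(\sqrt I,\sqrt S)$ is positive definite when $(m-2)^2<8m$, which holds for $2<m\le11$.

\emph{Step 4: conclusion.}
The function $n$ is the convolution of $\sigma$ with a probability density, so
\[\|n(\cdot+y)-n\|_m\le2\|\sigma-u\|_m+|y|\,\|\nabla u\|_m .\]
Both $h=\sigma-u$ and $h=\nabla u$ satisfy $|h|\le C_\delta u$. Therefore $\int|h|^m\le C_\delta\int u^{m-1}|h|\le C_\delta\sqrt{M(I+S)}$. Step 3 and scaling give \eqref{entineq}.
\end{proof}

\section{Convergence of gradient flows}\label{sec:gf}

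We first show that oscillation on the scale $\e$ is the only obstruction to convergence. Limits as $\e\to0$ may be taken along any sequence.

\begin{thm}[convergence criterion]\label{criterion}
Let $m\ge1$, and let $\mu_\e$ be blob solutions with
\begin{equation}\label{data}
\mu_\e(0)\rightharpoonup\rho_0,\qquad\sup_\e\big(M_2(\mu_\e(0))+\F_\e(\mu_\e(0))\big)<\infty,\qquad \sup_\e M_2(\mu_\e(0))<\infty .
\end{equation}
Suppose that $n_\e=\zeta_\e*\mu_\e$ satisfies
\begin{equation}\label{N}
\lim_{\e\to0}\int_0^T\|n_\e(t,\cdot+\e y)-n_\e(t)\|_{L^m(B_R)}\,dt=0\qquad\text{for all }y\in\Rd,\ R>0 .
\end{equation}
Then $\sup_{t\le T}W_1(\mu_\e(t),\rho(t))\to0$.
\end{thm}

\begin{proof}
By Lemma \ref{energy} and the Arzel\`a--Ascoli theorem, a subsequence converges in $W_1$, uniformly in time, to a curve $\mu$. By \cite[Theorem 5.4.4]{AGS}, we may assume $v_\e\mu_\e\rightharpoonup v\mu$ with $v\in L^2(d\mu\,dt)$. Then $\mu\in AC^2([0,T];\PP_2)$ solves the continuity equation with velocity $v$. Its energy is bounded, by the $\Gamma$-liminf inequality \cite[Theorem 4.1]{CCP}. By uniqueness, it suffices to verify \eqref{darcy}.

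We have $\Omega\le3\int w(y)|n_\e(\cdot+\e y)-n_\e|\,dy$, and $n_\e(t)$ is bounded in $L^m$. By \eqref{N} and dominated convergence, $\Omega\to0$ in $L^1_tL^m_{\rm loc}$. Proposition \ref{linear} then gives, for $b$ supported in a fixed ball,
\begin{equation}\label{weakform}
\Big|\int\nabla p_\e\cdot b\,d\mu_\e+\int n_\e^m\dv b\Big|\le\kappa_\e(t)\|\nabla b\|_\infty,\qquad\kappa_\e\to0\text{ in }L^1(0,T).
\end{equation}
Since $\nabla W*\mu_\e\to\nabla W*\mu$ locally uniformly, \eqref{darcy} follows once we know that $n_\e^m\to\mu^m$ in distributions. For $m=1$, this is clear.

Let $m>1$, take $0\le\chi\in C_c^\infty(\Rd)$, and put $f_\e=(\chi n_\e)^m$. Applying \eqref{weakform} to $\chi^mb$ shows that $f_\e(t)$ satisfies the hypothesis of Lemma \ref{allard}, with $\kappa=C\kappa_\e(t)$ and
\[A=C\Big(\int|\nabla p_\e|\,d\mu_\e+M+\kappa_\e\Big).\]
The function $A$ is bounded in $L^1(0,T)$. Hence $\limsup_{\e\to0}\int_0^T\|f_\e-e^{s\Delta}f_\e\|_1dt\le C\sqrt s$ for every $s>0$. Since $\|\nabla e^{s\Delta}f_\e\|_1\le C/\sqrt s$, and $|a-a'|^m\le|a^m-a'^m|$ for $a,a'\ge0$, we obtain
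\[
\lim_{\ell\to0}\ \limsup_{\e\to0}\ \sup_{|y|\le\ell}\int_0^T\|(\chi n_\e)(\cdot+y)-\chi n_\e\|_m^m\,dt=0 .
\]
So $\chi n_\e$ is approximated in $L^m((0,T)\times\Rd)$ by its spatial mollifications, uniformly for small $\e$. For a fixed compactly supported mollifier, these converge uniformly to the mollification of $\chi\mu$. Thus $\chi n_\e\to\chi\mu$ in $L^m$, which completes the proof.
\end{proof}

\begin{remark}[previous work]
Hypothesis (A2) of \cite[Theorem 5.8]{CCP} implies \eqref{N}, by continuity of translations. The proof above also applies to the potentials of that theorem, which are $C^1$, semiconvex, and of at most quadratic growth. It uses only the continuity and linear growth of their gradients and the uniqueness of $\rho$.
\end{remark}

For a screened mollifier, Lemma \ref{local}(ii) and \eqref{Ubounds} bound the derivatives of $p$ uniformly in $\mu$, for fixed $\e$. Since $u>0$, they also show that $\nabla p$ depends continuously on $\mu$, locally uniformly in space. Blob solutions therefore exist for all data in $\PP_2$, as limits of particle solutions.

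\begin{thm}[unconditional convergence]\label{uncond}
Assume \eqref{range}, and fix a screened mollifier with $\delta\le\delta_0$. For every $\rho_0\in\PP_2$ with $\F(\rho_0)<\infty$, blob solutions with $\mu_\e(0)=\rho_0$ satisfy
\[\lim_{\e\to0}\ \sup_{t\le T}W_1(\mu_\e(t),\rho(t))=0 .\]
The same holds for all data satisfying \eqref{data} and $\int\mu_\e(0)\log\mu_\e(0)=o(\e^{-2})$.
\end{thm}

\begin{proof}
The first statement is a case of the second. Indeed, $\rho_0$ has finite entropy, and
\begin{equation}\label{Fle}
\F_\e(\rho_0)\le\F(\rho_0).
\end{equation}
This follows from the H\"older and Young inequalities if $m>1$, and from the nonnegativity of relative entropy if $m=1$.

The velocity $v_\e$ is $C^1$ in space with bounded gradient, so $\mu_\e$ is transported by its flow. By the change of variables formula,
\[
\int\mu_\e(T)\log\mu_\e(T)-\int\mu_\e(0)\log\mu_\e(0)=-\int_0^T\!\!\int\dv v_\e\,d\mu_\e\,dt\le-\int_0^T\D(\mu_\e)\,dt+CT .
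\]
The entropy at time $T$ is at least $-C(1+M_2(\mu_\e(T)))$, which is bounded by Lemma \ref{energy}. Hence $\e^2\int_0^T\D\,dt\to0$. Proposition \ref{entropy} gives \eqref{N}, and Theorem \ref{criterion} applies.
\end{proof}

We now turn to arbitrary $m$ and to Gaussian mollifiers. In place of the entropy, we use regularity of the limit.

\begin{defi}[regular solution]\label{regular}
Let $0<\alpha\le1$. The solution $\rho$ is \emph{$\alpha$-regular} if there is $q\in C^1([0,T]\times\Rd)$ with the following properties, where $b=-\nabla(q+V+W*\rho)$.
\begin{enumerate}[(i)]
\item If $m=1$, then $q=\Pi(\rho)$. If $m>1$, then $q_+=\Pi(\rho)$.
\item $\sup_{t\le T}\|\nabla b(t)\|_{C^{0,\alpha}(\Rd)}<\infty$.
\item If $m>1$, then $|\partial_tq+b\cdot\nabla q|\le C|q|$ on $\{q\le0\}$.
\end{enumerate}
We set $\vartheta=\e^\alpha$. If $\alpha=1$, $\rho>0$, and $D_x^2(\rho^{m-1}\dv b)$ is bounded, we set $\vartheta=\e^2$ instead.
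\end{defi}

\begin{remark}[examples]
For $m>1$, the function $q$ extends the pressure across the free boundary. Let $V=W=0$. A Barenblatt solution started at a positive time is $1$-regular: its pressure is the positive part of a quadratic polynomial $q$ that solves $\partial_tq-|\nabla q|^2=(m-1)q\Delta q$ on all of $\Rd$. For $m=1$, let $\rho_0$ be a Gaussian convolved with any compactly supported probability measure. The derivatives of $\log\rho$ of order at least two are then cumulants of measures with uniformly bounded support, up to constants. So $\rho$ is regular, with $\vartheta=\e^2$.
\end{remark}

\begin{thm}[rate of convergence]\label{rate}
Let $m\ge1$, let Assumption \ref{fourier} hold, and let $\rho$ be $\alpha$-regular. There are $C>0$ and $\gamma\in(0,1]$ such that every blob solution with
\[\iota:=W_2(\mu(0),\rho_0)+\big(\F_\e(\mu(0))-\F(\rho_0)\big)_+\le1\]
satisfies
\[
\sup_{t\le T}\Big(W_2^2(\mu,\rho)+\|(\zeta_\e*\mu)^{m/2}-\rho^{m/2}\|_2^2\Big)\le C(\iota+\vartheta)^\gamma .
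\]
Under {\rm(F$_0$)}, one may take $\gamma=1$.
\end{thm}

\begin{proof}
We first record some consequences of Definition \ref{regular}. The Hessian of $q$ is bounded. Where $\rho>0$, the continuity equation gives $\partial_tq+b\cdot\nabla q=-m\rho^{m-1}\dv b$. Hence, everywhere,
\begin{equation}\label{qeq}
|\partial_tq+b\cdot\nabla q+m\rho^{m-1}\dv b|\le C(\Pi(\rho)-q).
\end{equation}
Since $D^2q$ is bounded and $\rho$ has unit mass, $q$ is bounded above. Therefore $|\nabla q|^2\le C(\sup q-q)$, and $q_+$ is bounded and Lipschitz. Also, $|q|+|\partial_tq|+|\nabla q|^2\le C\jp x^2$, so $q$ is an admissible test function for $\mu$. Finally, let $g=\rho^{m/2}$. Testing $\Delta q$ against $\rho$ gives $\|\nabla g\|_2^2=-\frac m4\int\rho\Delta q\le C$.

Define the modulated energy
\[H=\F_\e(\mu)-\int q\,d\mu+\int\rho^m .\]
To compare it with $H_*$, we claim that $\Pi(\tilde g^{2/m})\ge\Pi(\rho)-C\vartheta$. For $m=1$, Jensen's inequality bounds the left-hand side below by $\zeta_\e*q\ge q-C\e^2$. For $m>1$, let $k=\frac m{2(m-1)}>\frac12$. Then
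\[
\Pi(\tilde g^{2/m})=(\zeta_\e*q_+^k)^{1/k}\ge(\zeta_\e*\sqrt{q_+})^2\ge\zeta_\e*q_+-\int\zeta_\e(y)\big(\sqrt{q_+}(\cdot-y)-\sqrt{q_+}\big)^2dy .
\]
The right-hand side is at least $q_+-C\e$, because $q_+$ is Lipschitz. If $q>0$, it is at least $q-C\e^2$, because the bound on $D^2q$ then makes $\sqrt q$ Lipschitz. This proves the claim.

Set $Z=H+C_1\vartheta+W_2^2(\mu,\rho)$, with $C_1$ large. The claim, Proposition \ref{duality}, and Lemma \ref{osc} give
\begin{equation}\label{coercive}
\vartheta+X+\|n^{m/2}-g\|_2^2+\int(\Pi(\rho)-q)\,d\mu+W_2^2(\mu,\rho)\le CZ .
\end{equation}
Since $H(0)=\F_\e(\mu(0))-\F(\rho_0)-\int q(0)\,d(\mu(0)-\rho_0)$, we have $Z(0)\le C(\iota+\vartheta)$.

The density $\rho$ is transported by $b$, so $\frac d{dt}\int\rho^m=-(m-1)\int\rho^m\dv b$. Lemma \ref{energy} and a rearrangement give
\begin{align*}
H'={}&\int\nabla(p-q)\cdot(v-b)\,d\mu+\C(b)-\int\big[n^m-m\rho^{m-1}n+(m-1)\rho^m\big]\dv b\\
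&+m\int\rho^{m-1}\dv b\;d(\mu-n)-\int\big(\partial_tq+b\cdot\nabla q+m\rho^{m-1}\dv b\big)\,d\mu .
\end{align*}
Since $\nabla(p-q)=-(v-b)-\nabla W*(\mu-\rho)$, the first term is at most $-\frac12\int|v-b|^2d\mu+CW_2^2$. The bracket in the third term lies between $0$ and $C(n^{m/2}-g)^2$. The fourth term is $O(\vartheta)$, as one sees by moving $\zeta_\e$ onto $\rho^{m-1}\dv b$. The fifth is controlled by \eqref{qeq}. Moreover, for an optimal plan $\pi$ between $\mu$ and $\rho$,
\[
\frac d{dt}W_2^2\le2\int(v(x)-b(y))\cdot(x-y)\,d\pi\le\frac12\int|v-b|^2d\mu+CW_2^2 .
\]
By \eqref{coercive}, we conclude that $Z'\le CZ+\C(b)$.

Lemma \ref{energy} gives $M\le C$. Under (F$_0$), Proposition \ref{quadratic} and \eqref{coercive} now give $Z'\le CZ$. Under \eqref{F}, we choose $\lambda=\max(1,\log(1/Z))$ and obtain
\[Z'\le C_2Z\big(1+\log_+(1/Z)\big).\]
Integrating yields $Z(t)\le CZ(0)^\gamma$, with $\gamma=1$ and $\gamma=e^{-C_2T}$ respectively. The result follows from \eqref{coercive}.
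\end{proof}

\section{Convergence of the particle method}\label{sec:part}

A particle measure has infinite entropy. If the initial positions are sampled at random, however, their joint law has finite entropy, and this is enough. The dynamics remain deterministic.

\begin{thm}[sampled particles]\label{random}
Assume \eqref{range}, and fix a screened mollifier with $\delta\le\delta_0$. Let $\rho_0\in\PP_2$ satisfy $\F(\rho_0)<\infty$. Let $\mu_\e=\frac1N\sum_{i=1}^N\delta_{x_i(t)}$ solve \eqref{blob}, where the $x_i(0)$ are independent with law $\rho_0$. If $\e\to0$ and $N\e^d\to\infty$, then
\[\EE\sup_{t\le T}W_1(\mu_\e(t),\rho(t))\to0 .\]
\end{thm}

\begin{proof}
Let $\tau=1/(N\e^d)\le1$. We first show that the random constant $K$ of Lemma \ref{energy} satisfies $\EE K\le C$. At time zero, conditionally on $x_1$, the quantity $u(x_1)$ is a sum of independent terms in $[0,C\tau]$, with mean at most $C\tau+\varphi_\e*\rho_0(x_1)$. For $m>1$, Jensen's inequality (if $m\le2$) or Rosenthal's inequality (if $m>2$) gives
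\[\EE\,\F_\e(\mu_\e(0))\le C\int(1+\varphi_\e*\rho_0)^{m-1}\rho_0\le C .\]
For $m=1$, Jensen's inequality and $\log s\le s$ give
\[
\EE\,\F_\e(\mu_\e(0))_+\le\int\rho_0\log(C+\varphi_\e*\rho_0)\le\int\rho_0\log(1+\rho_0)+\int\rho_0\frac{C+\varphi_\e*\rho_0}{1+\rho_0}\le C .
\]

Regard $\E_\e$ as a function of $\mathbf x=(x_1,\dots,x_N)$, so that $\dot{\mathbf x}=-N\nabla_{\mathbf x}\E_\e$. Let $f_N(t)$ be the density of $\mathbf x(t)$, and put $\mathcal S=\frac1N\int f_N\log f_N$. Then
\[\mathcal S'=\EE\,\Delta_{\mathbf x}\E_\e,\qquad\mathcal S(0)=\int\rho_0\log\rho_0,\qquad\mathcal S(T)\ge-C\big(1+\EE M_2(\mu_\e(T))\big)\ge-C .\]
For $u_k=\frac1N\sum_j\varphi_\e(x_k-x_j)$, direct differentiation gives
\[
\Delta_{\mathbf x}u_k=2\Delta u(x_k)-\frac2N\Delta\varphi_\e(0),\qquad
|\nabla_{\mathbf x}u_k|^2=|\nabla u(x_k)|^2+\frac1N\big(|\nabla\varphi_\e|^2*\mu_\e\big)(x_k).
\]
Since $\F_\e=\frac1N\sum_kF(u_k)$ and $|\nabla\varphi|^2\le C\varphi$, we obtain from \eqref{Ddef} that
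\[
\Delta_{\mathbf x}\E_\e\le-\D(\mu_\e)+C+C\e^{-2}\tau\int u^{m-2}d\mu_\e .
\]
Now $u^{m-2}\le u^{m-1}+1/u$, and $u\ge c\tau$ at every particle. Using Lemma \ref{local}(ii) inside $B_R$, $R\ge1$, we find
\[\tau\int u^{m-2}d\mu_\e\le\tau M+C\tau R^d+CM_2(\mu_\e)/R^2 .\]
Therefore $\EE\,\e^2\int_0^T\D\,dt\le C(\e^2+\tau R^d+R^{-2})$. As $\D\ge0$ and $R$ is arbitrary, $\e^2\int_0^T\D\,dt\to0$ in probability. By the law of large numbers, $W_1(\mu_\e(0),\rho_0)\to0$ in probability as well.

Given $K_0,\kappa>0$, there is $\kappa'>0$ such that every blob solution with
\[K\le K_0,\qquad\e+W_1(\mu(0),\rho_0)+\e^2\int_0^T\D\,dt\le\kappa'\]
satisfies $\sup_tW_1(\mu,\rho)\le\kappa$. Otherwise, Proposition \ref{entropy} would produce a sequence contradicting Theorem \ref{criterion}. Since $\EE K\le C$, we obtain convergence in probability. Convergence in expectation follows from $\sup_tW_1^2(\mu_\e,\rho)\le CK$.
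\end{proof}

\begin{remark}[$m=2$]
When $m=2$, inequality \eqref{entineq} holds for every mollifier, since $\D=2\|\nabla n\|_2^2$. Theorem \ref{random} then holds under Assumption \ref{standing} alone.
\end{remark}

Next we consider the initialization of \cite[Theorem 6.1]{CCP}. The \emph{grid approximation} of a density $f$ is $\sum_{i\in\mathbb Z^d}m_i\delta_{ih}$, where $m_i$ is the mass of $f$ in the cube of side $h$ centered at $ih$. Let $\rho_0^R$ be the normalized restriction of $\rho_0$ to $B_R$, and put
\[\iota_R=W_2(\rho_0^R,\rho_0)+|\F(\rho_0^R)-\F(\rho_0)|.\]
This tends to zero as $R\to\infty$, and it vanishes if $\rho_0$ is supported in $B_R$.

\begin{thm}[particles on a grid]\label{grid}
Under the hypotheses of Theorem \ref{rate}, let $\mu_\e$ be the particle solution starting from the grid approximation of $\rho_0^R$. For $h/\e$ small and $R$ large,
\[\sup_{t\le T}W_2^2(\mu_\e(t),\rho(t))\le C\,(\vartheta+h/\e+\iota_R)^\gamma .\]
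In particular, the method converges when $h=o(\e)$ and $R\to\infty$.
\end{thm}

\begin{proof}
Move each point at constant speed to the center of its cube. This gives a curve $(\nu_s)_{s\in[0,1]}$ from $\rho_0^R$ to $\mu_\e(0)$, with speed at most $Ch$. By Lemma \ref{local}(i)--(iii), every measure $\nu$ satisfies
\[\int|\nabla p|\,d\nu\le2\int u^{m-2}\,(|\nabla\varphi_\e|*\nu)\,d\nu\le CM/\e .\]
Since $h\le\e$ and $w$ is temperate, the function $r$ associated with $\nu_s$ is at most $C$ times the one associated with $\nu_0$. Hence $M\le C\int(\rho_0^R)^m\le C$ along the curve. Lemma \ref{energy} and \eqref{Fle} now give $\F_\e(\mu_\e(0))\le\F(\rho_0^R)+Ch/\e$. Thus $\iota\le Ch/\e+\iota_R$, and Theorem \ref{rate} applies.
\end{proof}

When $h$ is comparable to $\e$, the self-interaction of the particles stores energy that can never be dissipated. This prevents convergence.

\begin{prop}[failure of convergence]\label{sharp}
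Let $V=W=0$, and let $\rho_0$ be continuous with compact support. Fix $a>0$, and let $\mu_\e$ be the particle solution starting from the grid approximation of $\rho_0$ with $h=a\e$. Put
\[\Theta=a^d\sum_{k\in\mathbb Z^d}\varphi(ak),\qquad\Theta_0=a^d\varphi(0).\]
Suppose that $m=1$ or that $\Theta^{m-1}-\Theta_0^{m-1}<1$. Then, for $T$ large, no subsequence satisfies $\mu_\e(t)\rightharpoonup\rho(t)$ for almost every $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $\rho_h$ equal $m_i/h^d$ on the $i$th cube, so that $\rho_h\to\rho_0$ uniformly. At time zero, $u(ih)=\Theta\rho_0(ih)+o(1)$ uniformly in $i$. At all times, $u(x_i)\ge m_i\varphi_\e(0)$, so $\F_\e(\mu_\e(t))\ge\int\rho_hF(\Theta_0\rho_h)$. For $m>1$, we therefore have $\F_\e(\mu_\e(0))\to\Theta^{m-1}\F(\rho_0)$, and the energy identity gives
\[
A:=\limsup_{\e\to0}\int_0^\infty\!\!\int|v_\e|^2d\mu_\e\,dt\le(\Theta^{m-1}-\Theta_0^{m-1})\F(\rho_0)<\F(\rho_0).
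\]
For $m=1$, the same bounds give $A<\infty$.

If a subsequence converged to $\rho$ on $[0,T]$, lower semicontinuity of the action would give
\[\F(\rho_0)-\F(\rho(T))=\int_0^T|\rho'|^2dt\le A,\]
where $|\rho'|$ is the metric derivative. But $\|\rho(T)\|_\infty\to0$ as $T\to\infty$. The left-hand side therefore tends to $\F(\rho_0)$ if $m>1$, and to $+\infty$ if $m=1$. This is a contradiction for large $T$.
\end{proof}

\begin{remark}[sharpness]
For a Gaussian, Poisson summation gives $\Theta=1+O(e^{-c/a^2})$. Proposition \ref{sharp} then applies for every $m\ge1$ and all small $a$. Thus $h=o(\e)$ cannot be relaxed to $h\le a\e$ for any $a>0$.

Now let $\zeta$ be the tensor product of centered cubic B-splines, which is $C^2$ and compactly supported. Its integer translates sum to one, so $\Theta=1$ when $a=1$. For $m>1$ and a Barenblatt profile $\rho_0$, the grid data converge in $W_2$ and their energies converge to $\F(\rho_0)$, yet the flows do not converge. Hence Assumption \ref{fourier} cannot be dropped from Theorem \ref{rate}, and \cite[Theorem 5.8]{CCP} is false under (A0) alone, for every $m\ge2$.
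\end{remark}

\appendix
\section{Proofs of preliminary results}\label{app}

\begin{proof}[Proof of Lemma \ref{local}]
(i) The function $w$ is temperate, hence so are $r$ and $\omega$. Since $k\le Cw\le Cw*\zeta$, we have $k*\mu\le Cr$. In particular $n,u\le Cr$, and clearly $\omega\le2r$. Both $u(x)-r(x)$ and $\nabla r(x)$ are integrals of $n(y)-r(x)$ against kernels bounded by $Cw(x-y)$, namely $\zeta$ and $\nabla w$. Since $\int w(x-y)|n(y)-r(x)|\,dy\le\omega(x)$, they are $O(\omega)$. The last bound follows by integrating $|\nabla r^s|\le Cr^{s-1}\omega$ along a segment.

(ii) As $\varphi(0)=\|\zeta\|_2^2>0$, we may tile $\Rd$ by congruent cubes $Q$ so small that $u\ge c\mu(Q)$ on $Q$. Then $\int_Qd\mu/u\le C$, and the other assertions follow by summing over the cubes.

(iii) We have $\int r^m\le\int n^m\le C\int r^m$. By (ii), $M=\int u^m\,d\mu/u\le C\int r^m$. Conversely, $r\le Cw*\sum_Q\mu(Q)1_Q$, so $\int r^m\le C\sum_Q\mu(Q)^m\le CM$.

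(iv) For $0<s\le C$, we have $|s^{m-1}-s|\le C|s-1|$. With $s=u/r$, this gives $|u^{m-2}-r^{m-2}|\le Cr^{m-2}\omega/u$. We integrate this bound using (ii) and temperateness. We then replace $r^{m-2}(x)$ by $r^{m-2}(z)$ using (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
Take $\e=1$ and fix $x$. Let $\EE$ denote the average against $w(x-y)\,dy$. Put $g_0=g(x)$ and $D(x)^2=\EE(n^{m/2}-g_0)^2$. We show that
\begin{equation}\label{pointwise}
r^{m/2-1}\Omega\le C\big(D+|n^{m/2}-g|\big)\quad\text{at }x .
\end{equation}
By homogeneity, we may assume $r(x)=\EE n=1$.

If $g_0\ge1$, then $\EE|n-1|=2\EE(1-n)_+\le4\EE(1-n^{m/2})_+\le4D$. If $g_0\le1$, then
\[(n-1)_+\le(n^m-1)_+\le2|n^{m/2}-g_0|+|n^{m/2}-g_0|^2,\]
so $\EE|n-1|\le\min(2,4D+2D^2)\le6D$. In both cases, $\omega(x)\le2\EE|n-1|\le12D$.

The event $\{n\le2\}$ has probability at least $1/2$, and on it $|1-g_0|\le C|n-1|+|n^{m/2}-g_0|$. Thus $|1-g_0|\le CD$. Since $n(x)\le C$, we also have $|n(x)-1|\le C|n^{m/2}(x)-1|$, and \eqref{pointwise} follows.

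To conclude, square and integrate \eqref{pointwise}, using $\int D^2\le2\|n^{m/2}-g\|_2^2+2M_2(w)\|\nabla g\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{allard}]
By the Hahn--Banach and Riesz theorems, $\nabla f=\sigma_0+\dv\sigma_1$, where $\sigma_0$ and $\sigma_1$ are measures of total variation at most $CA$ and $C\kappa$. After mollification, we may assume that $f,\sigma_0,\sigma_1$ are smooth and that $f$ is supported in $B_{R+1}$. Let $f_s=e^{s\Delta}f$. Then $f_s-f=h_0+h_1$, where
\[
h_0=\int_0^s\dv e^{t\Delta}\sigma_0\,dt,\qquad h_1=\Delta^{-1}\dv\dv\,(e^{s\Delta}-1)\sigma_1 .
\]
We have $\|h_0\|_1\le C\sqrt sA$. The weak $(1,1)$ bound for singular integrals \cite[Chapter II]{Stein} gives $|\{|h_1|>t\}|\le C\kappa/t$. Since $f\ge0$ and $\int f_s=\int f$,
\[\|f_s-f\|_1=2\int(f_s-f)_+\le2\|h_0\|_1+2\int\min(f_s,|h_1|).\]
Finally, $f_s\le\Lambda e^{-|x|}$ with $\Lambda=C_{s,R}\|f\|_1$. Taking the geometric mean of the bounds on the two distribution functions, we obtain
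\[
\int\min(f_s,|h_1|)\le C\int_0^\Lambda\Big(\frac\kappa t\log^d\frac\Lambda t\Big)^{1/2}dt\le C\sqrt{\kappa\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
For the chain rule, take $\e=1$. Since $u\ge0$ and $|\nabla u|+|D^2u|\le Cr$ with $r$ temperate, Taylor's theorem gives $|\nabla u|^2\le Cur$. By Lemma \ref{local}(ii), the function
\[|\nabla\varphi|*(u^{m-2}\mu)+u^{m-2}|\nabla u|,\]
which dominates $|\nabla p|$, is therefore bounded in $L^2(\mu)$ in terms of the mass of $\mu$. For $\kappa>0$, the chain rule with $F(\cdot+\kappa)$ in place of $F$ follows by testing the continuity equation with $F(u+\kappa)$ and using $\partial_tu=-\dv\varphi*(v\mu)$. We then let $\kappa\to0$. The energies converge monotonically, and their derivatives converge by dominated convergence.

Along a blob solution, this gives $\frac d{dt}\E_\e=-\int|v|^2d\mu$. We have $\F_\e\ge0$ for $m>1$. For $m=1$, Jensen's inequality gives $\F_\e\ge\int n\log n\ge-C(1+M_2)$. Hence, for $C_0$ large, $Z=\E_\e+C_0(1+M_2)$ is comparable to $1+M_2+|\F_\e|$. Since $\frac d{dt}M_2=2\int x\cdot v\,d\mu$,
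\[Z'\le-\frac12\int|v|^2d\mu+CZ .\]
Gronwall's inequality and the linear growth of $\nabla V$ and $\nabla W$ give the result.
\end{proof}

\end{document}
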